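\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\bT}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{The stationary measures of the TASEP on trees}
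\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all stationary measures of the totally asymmetric simple exclusion process (TASEP) on a tree with a reservoir at the root, when the jump rates form a flow which satisfies a branching condition. This covers all uniformly elliptic flows on supercritical Galton--Watson trees without leaves. The extremal stationary measures form an infinite-dimensional family. They are the solutions of a nonlinear Dirichlet problem on the boundary of the tree, and they are the large time limits of product measures with harmonic densities. For arbitrary flows, we prove the low density part of a conjecture of Gantert, Georgiou and Schmid, and its maximal current part along almost every ray. At the transition between these two phases, the current on a regular tree has variance of order $t/\log t$.
\end{abstract}
\maketitle

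\section{Introduction}

In the exclusion process, particles perform random walks on a graph and jumps to occupied sites are suppressed. One of the oldest problems about this process is to find all of its stationary measures. For symmetric rates, the answer of Liggett and Spitzer holds on every connected graph: the extremal stationary measures correspond to the $[0,1]$-valued harmonic functions of the one-particle walk; see \cite[Chapter VIII]{L85}. For asymmetric rates, comparable results are known mainly in one-dimensional settings, such as the integers \cite{BLM,L76} and systems with finitely many lanes \cite{ABBS}. Bramson and Liggett \cite{BL} characterized the stationary product measures on general graphs, and pointed out how little is known about the remaining ones.

In this article we solve the problem for the totally asymmetric simple exclusion process (TASEP) on rooted trees whose rates form a flow. Particles enter at the root and move away from it, and at each site the outgoing rates add up to the incoming rate. On regular trees, this model of a distribution network was introduced by Mottishaw, Waclaw and Evans \cite{MWE}, who obtained its phase diagram by mean field theory and simulations. Gantert, Georgiou and Schmid \cite{GGS} began the rigorous study of the TASEP on general trees. They showed that the process started from the empty configuration has a limit, and they conjectured that for flows this limit undergoes a phase transition.

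We show that each extremal stationary measure has a deterministic density at almost every end of the tree, and that this density solves a boundary value problem which has a unique solution. As in the symmetric case, the extremal stationary measures are exactly the limits of product measures with harmonic densities. In contrast to the symmetric case, the boundary data may be attained on one part of the boundary and lost on another, so that different phases coexist in a single extremal measure.

The key step is to rule out stationary states in which density waves keep arriving from infinity. In one dimension, one can count the sign changes between two coupled configurations, as their number cannot grow. This fails on a tree, where particles overtake each other by using different branches. We use instead that time averages of the current form an approximate martingale along a random ray, and that its increments are controlled by the entropy production.

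Our main results are Theorems \ref{thm:class} and \ref{thm:conv}. The conjecture of \cite{GGS} is treated in Theorem \ref{thm:empty}, and the fluctuations of the current in Theorem \ref{thm:var}.

\subsection{Model and results}

\subsubsection{TASEP on trees}
Let $\bT=(V,E,o)$ be an infinite, locally finite, rooted tree without leaves. We write $|x|$ for the distance of $x$ from the root, $\cZ_n$ for the $n^{\text{th}}$ generation, $\bar x$ for the parent of $x$ and $\cC(x)$ for its set of children. We write $x\le y$ if $y$ belongs to the subtree $\bT_x$ rooted at $x$. The edge from $\bar y$ to $y$ is called the edge $y$, and it has a rate $r_y>0$. Throughout, the rates satisfy the \textbf{flow rule}
\begin{equation}\label{eq:flow}
r_x=\sum_{y\in\cC(x)}r_y\quad\text{for all }x\in V,\qquad\text{where } r_o:=1 .
\end{equation}
Flows of any other strength are reduced to this case by a change of time.

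Fix $\lambda>0$. For $\eta\in\{0,1\}^V$ and $y\ne o$, set
\[
a_o(\eta):=\lambda(1-\eta(o)),\qquad a_y(\eta):=\eta(\bar y)(1-\eta(y)).
\]
Let $\eta^o$ be obtained from $\eta$ by flipping the value at $o$, and $\eta^y$ by exchanging the values at $\bar y$ and $y$. The \textbf{TASEP with a reservoir of rate $\lambda$} is the Feller process $(\eta_t)_{t\ge0}$ with generator
\[
\cL g(\eta)=\sum_{y\in V}r_ya_y(\eta)\,[g(\eta^y)-g(\eta)] .
\]
The cylinder functions form a core for $\cL$; see \cite[Theorem I.3.9]{L85}. We denote the semi-group by $(S_t)_{t\ge0}$. Conservation of particles is expressed by
\begin{equation}\label{eq:cons}
\cL\eta(x)=r_xa_x-\sum_{y\in\cC(x)}r_ya_y .
\end{equation}
For a stationary measure $\mu$, we call $r_x\mu(a_x)$ the \textbf{mean current} into $x$.

For $\alpha\colon V\to[0,1]$, let $\nu_\alpha$ be the product measure with densities $\alpha(x)$. We use the same notation for constant densities, also on $\{0,1\}^{\N_0}$. The \textbf{flux} is the function
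\[
f(u):=u(1-u).
\]
We take two facts from \cite[Section 6]{GGS}: the measure $\nu_\lambda$ is stationary when $\lambda<1$, and for all $\lambda$, the laws $\nu_0S_t$ converge to a stationary measure $\pi_\lambda$.

\subsubsection{Conditions on rates}
Let $\partial\bT$ be the set of \textbf{rays} $\xi=(\xi_n)_{n\ge0}$ starting at $o$, and let $\partial\bT_x$ be the set of rays through $x$. A single particle moves from $\bar y$ to $y$ with probability $p_y:=r_y/r_{\bar y}$. The law $\theta$ of its trajectory satisfies $\theta(\partial\bT_x)=r_x$. Statements about almost every ray refer to $\theta$. Our assumption says that along a typical ray, the flow splits at a positive rate and decays at most exponentially.

\begin{assumption}[Branching (BR)]
For almost every ray $\xi$,
\[
\liminf_{n\to\infty}\frac1n\sum_{k=1}^n(1-p_{\xi_k})>0\qquad\text{and}\qquad\limsup_{n\to\infty}\frac1n\log\frac1{r_{\xi_n}}<\infty .
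\]
\end{assumption}

\begin{example}[Regular trees]\label{ex:reg}
If every site has $D\ge2$ children and $r_x=D^{-|x|}$, then (BR) holds. This is the model of \cite{MWE}, and the case of homogeneous rates in \cite{GGS}.
\end{example}

\begin{example}[Galton--Watson trees]\label{ex:GW}
As in \cite{GGS}, call the rates \textbf{uniformly elliptic} if there is an $\e>0$ with $r_y\ge\e r_z$ for all siblings $y,z$. On almost every supercritical Galton--Watson tree with finite mean and without leaves, every uniformly elliptic flow satisfies (BR); see Section \ref{sec:geom}.
\end{example}

\subsubsection{Stationary measures}
For a probability measure $\mu$ on $\{0,1\}^V$, let $\mu^{\xi,n}$ be the law of $(\eta(\xi_{n+k}))_{k\ge0}$ under $\mu$. We say that $\mu$ has \textbf{boundary density} $u\colon\partial\bT\to[0,1]$ if, for almost every $\xi$, we have $\mu^{\xi,n}\to\nu_{u(\xi)}$ weakly as $n\to\infty$ along a set of integers of density one. When $\inf_yp_y>0$, our proofs give convergence along all integers.

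\begin{theorem}[The classification theorem]\label{thm:class}
Suppose that {\normalfont(BR)} holds, and let $\lambda>0$.
\begin{enumerate}
\item Every extremal stationary measure has a boundary density $u$, and its mean current into $x$ equals $\int_{\partial\bT_x}f(u)\dif\theta$. Two extremal stationary measures with the same mean currents are equal.
\item For every measurable $b\colon\partial\bT\to[\frac12,1]$, there is exactly one extremal stationary measure $\mu_b$ whose boundary density satisfies, for almost every $\xi$,
\begin{equation}\label{eq:BC}
u(\xi)=b(\xi)\qquad\text{or}\qquad u(\xi)\le1-b(\xi).
\end{equation}
\item Every extremal stationary measure is of the form $\mu_b$. Hence the stationary measures are exactly the mixtures of the measures $\mu_b$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Phase transition]\label{cor:phase}
Suppose that {\normalfont(BR)} holds.
\begin{enumerate}
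\item If $\lambda\ge\frac12$, then $\mu_b$ has boundary density $b$. Thus $b\mapsto\mu_b$ is a bijection from $L^\infty(\partial\bT,\theta;[\frac12,1])$ to the set of extremal stationary measures.
\item If $\lambda<\frac12$, then the boundary density of $\mu_b$ is at least $\lambda$, and it equals $b$ on $\{b>1-\lambda\}$. Moreover, $\mu_b=\nu_\lambda$ if and only if $b\le1-\lambda$ almost everywhere.
\end{enumerate}
\end{corollary}

\begin{example}[Coexistence of phases]
Let $\lambda<\frac12$, and choose $A\subseteq\partial\bT$ with $0<\theta(A)<1-4f(\lambda)$. Let $b=\rho\in(1-\lambda,1)$ on $A$ and $b=\frac12$ elsewhere. Then $u=\rho>\frac12$ on $A$ and $u\le\frac12$ off $A$. Since $\mu_b$ dominates $\pi_\lambda$, which is $\nu_\lambda$ by Theorem \ref{thm:empty} below, the mean current $\int f(u)\dif\theta$ into the root is at most $f(\lambda)$. Hence $u<\frac12$ on a set of positive measure.
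\end{example}

\subsubsection{Large time behaviour}
For $\alpha\colon V\to[0,1]$, consider the TASEP on the generations $0,\dots,n$ in which a particle at $z\in\cZ_n$ exits at rate $r_z(1-\alpha(z))$. Its stationary law $\pi_{n,\alpha}$ is unique, since the full configuration can be reached from any other.

\begin{theorem}[The convergence theorem]\label{thm:conv}
Suppose that {\normalfont(BR)} holds. Let $\alpha\colon V\to[0,1]$ be such that $\alpha_\infty(\xi):=\lim_n\alpha(\xi_n)$ exists for almost every $\xi$, and set $b=\max(\alpha_\infty,\frac12)$. Then
\[
\lim_{t\to\infty}\nu_\alpha S_t=\mu_b=\lim_{n\to\infty}\pi_{n,\alpha}.
\]
\end{theorem}

By martingale convergence, this applies to every $\alpha$ which is harmonic, that is, $\alpha(x)=\sum_{y\in\cC(x)}p_y\alpha(y)$ for all $x$. Every $b$ arises from such an $\alpha$. For constant $\alpha=\rho$, Theorem \ref{thm:conv} and Corollary \ref{cor:phase} give the phase diagram predicted in \cite{MWE}. The boundary density is $\lambda$ if $\lambda<\frac12$ and $\rho\le1-\lambda$, it is $\frac12$ if $\lambda\ge\frac12\ge\rho$, and it is $\rho$ otherwise.

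For the empty initial configuration, we do not need (BR).

\begin{theorem}[The equilibrium from the empty configuration]\label{thm:empty}
Consider any flow on any tree as in \eqref{eq:flow}. If $\lambda\le\frac12$, then $\pi_\lambda=\nu_\lambda$. If $\lambda>\frac12$, then the mean current into each site $x$ is $r_x/4$, and $\pi_\lambda^{\xi,n}\to\nu_{1/2}$ for almost every $\xi$. In particular,
\begin{equation}\label{eq:half}
\lim_{n\to\infty}\pi_\lambda(\eta(\xi_n)=1)=\tfrac12\qquad\text{for almost every }\xi .
\end{equation}
\end{theorem}

\begin{remark}
The conjecture in \cite[Section 7]{GGS} states that $\pi_\lambda=\nu_\lambda$ for $\lambda\le\frac12$, and that $\pi_\lambda(\eta(x)=1)\to\frac12$ as $|x|\to\infty$ for $\lambda>\frac12$. Theorem \ref{thm:empty} proves the first statement in full. It proves the second when the tree and the rates are spherically symmetric, as in Example \ref{ex:reg}. For other flows we obtain only \eqref{eq:half}, and we do not exclude exceptional sequences of sites.
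\end{remark}

\subsubsection{Currents}
Let $J_o(t)$ be the number of particles which enter the tree by time $t$. The size of current fluctuations is another question raised in \cite[Section 7]{GGS}. We determine it for the stationary process at the transition point.

\begin{theorem}[Critical fluctuations]\label{thm:var}
In Example \ref{ex:reg}, let $\lambda=\frac12$ and start from $\pi_{1/2}=\nu_{1/2}$. There are constants $c,C>0$, depending only on $D$, such that for all $t\ge2$,
\[
c\,\frac t{\log t}\le\operatorname{Var}J_o(t)\le C\,\frac t{\log t}.
\]
\end{theorem}

\subsection{Earlier work and comparison with one dimension}

For the half-line, Liggett \cite{L75} proved convergence from product measures with an asymptotic density. On a segment, the stationary measure is given by the matrix product ansatz \cite{DEHP}. For constant boundary data, our phase diagram is the one found in these works. Recently, Das, Sorensen and Yang \cite{DSY} classified the invariant measures of half-space geometric last passage percolation, using geodesics and exact formulas. In these one-dimensional models, the data at infinity is a single number, while on a tree it is an arbitrary measurable function. Assumption (BR) excludes the half-line, and we use neither exact formulas nor a last passage representation. The fluctuations also differ: on the half-line, KPZ scaling predicts the order $t^{2/3}$ in Theorem \ref{thm:var}; see \cite{BFO} for the corresponding last passage model.

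Condition \eqref{eq:BC} is the boundary condition of Bardos, le Roux and N\'ed\'elec \cite{BLN} for the flux $f$. Bahadoran \cite{Bah} derived it in the hydrodynamic limit of lattice systems with open boundaries. Here it appears without any rescaling, separately at each end of the tree.

Several of our tools are classical. The local ordering of coupled configurations goes back to Liggett \cite{L76}. The comparison with all Bernoulli measures is a stationary form of the microscopic entropy inequalities of Rezakhanlou \cite{Rez}; see also \cite{Bah}. Entropy production in open systems was bounded by boundary terms in \cite{ELS}. The resolvent estimates are in the spirit of \cite{KV}, and in Section \ref{sec:fluct} of \cite{LQSY}. The main new ingredient is the rigidity argument in Section \ref{sec:rigid}.

\subsection{Outline of the paper}
In Section \ref{sec:coup}, we reduce the comparison of two stationary measures to the sign of a flux at infinity. In Section \ref{sec:local}, we show that a stationary measure looks like a mixture of Bernoulli measures along a typical ray, and we prove Theorem \ref{thm:empty}. In Section \ref{sec:rigid}, we show that the mixture is trivial for extremal measures. The classification and convergence theorems follow in Section \ref{sec:proofs}, and Theorem \ref{thm:var} in Section \ref{sec:fluct}. We end with open problems.

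\section{Couplings}\label{sec:coup}

\subsection{The canonical coupling}
Give each edge $y$ a Poisson clock of rate $r_y$. When it rings, the pair $(\eta(\bar y),\eta(y))$ is put in increasing order. The reservoirs are driven by nested Poisson clocks, so that a ring for one rate is also a ring for all larger rates. Running several TASEPs with these clocks gives the \textbf{canonical coupling}. For two processes $\eta,\eta'$ with reservoir rates $\lambda\ge\lambda'$, it preserves the order $\eta\ge\eta'$. We write $\preceq$ for stochastic domination.

For $s>0$, define the averaging operator
\[
\Pi_s:=\int_0^\infty s\,\mathrm e^{-st}S_t\dif t=s(s-\cL)^{-1}.
\]
An \textbf{Abel limit} of an initial law $\nu$ is a limit point of $\nu\Pi_s$ as $s\to0$. We use the following standard facts on Feller processes with compact state space, both for one TASEP and for several coupled ones; see \cite[Section I.1]{L85} and \cite[Theorem B52]{L99}. Abel limits exist and are stationary. Every stationary measure is a mixture of extremal ones. A stationary measure $\mu$ is extremal if and only if the stationary process is ergodic, and in this case $\Pi_sg\to\mu(g)$ in $L^2(\mu)$ as $s\to0$.

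A \textbf{stationary coupling} is a stationary measure of the coupled process. By taking Abel limits, any two stationary measures have a stationary coupling. If $\lambda=\lambda'$ and the measures are ordered, it can be chosen ordered. The marginals of an extremal stationary coupling are extremal, as factors of ergodic processes are ergodic.

We denote the values $(1,1),(0,0),(1,0),(0,1)$ of $(\eta(x),\eta'(x))$ by $\bullet,\circ,+,-$. The last two are the \textbf{discrepancies}. Let $d_x$ be the indicator that $x$ has state $+$.

\begin{lemma}\label{lem:sweep}
Let $\lambda=\lambda'$. For each $z\in V$ there is a constant $C_z$ such that, for any initial law and any $t\ge0$,
\[
\bP(d_z=1\text{ at time }t)\le C_z\,\bP(d_o=1\text{ at time }t+1).
\]
\end{lemma}

\begin{proof}
Let $o=z_0,\dots,z_n=z$ be the path to $z$, and suppose that $z$ has state $+$. If the reservoir and the edges $z_1,\dots,z_n$ ring in this order, then a state $\bullet$ travels from $o$ to $z$ and the $+$ moves to $z_{n-1}$. Repeating this with $n-1,\dots,1$ in place of $n$ brings the $+$ to the root. With positive probability, these are exactly the rings which occur during $[t,t+1]$ among the finitely many clocks touching the path.
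\end{proof}

\subsection{The flux of discrepancies at infinity}
For $y\ne o$, write $\ind_y(\sigma,\sigma')$ for the indicator that $\bar y$ has state $\sigma$ and $y$ has state $\sigma'$. Set
\[
\phi_y:=\ind_y(\bullet,+)+\ind_y(-,+)-\ind_y(+,\circ),\qquad\kappa_y:=\ind_y(+,-)+\ind_y(-,+),
\]
and $\phi_o:=\lambda'd_o-(\lambda-\lambda')^+\ind\{o\text{ has state }\circ\}$. Thus $r_y\phi_y$ is the net rate at which states $+$ leave $y$ towards the root, and $r_y\kappa_y$ is the rate at which opposite discrepancies annihilate across the edge $y$. The generator $\tilde\cL$ of the coupled process satisfies
\begin{equation}\label{eq:disc}
\tilde\cL d_x=-r_x\phi_x+\sum_{y\in\cC(x)}r_y(\phi_y-\kappa_y).
\end{equation}
For $y\neq o$, we have $\phi_y\le d_y$, and
\begin{equation}\label{eq:ordered}
\phi_y=\begin{cases}a_y(\eta')-a_y(\eta)&\text{if }\eta\ge\eta'\text{ on }\{\bar y,y\},\\0&\text{if }\eta\le\eta'\text{ on }\{\bar y,y\}.\end{cases}
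\end{equation}

\begin{lemma}[Comparison principle]\label{lem:comp}
Let $\bP$ be a stationary coupling. For almost every $\xi$, the \textbf{flux at infinity} $\Phi(\xi):=\lim_n\bE[\phi_{\xi_n}]$ exists, and $\sum_n\bE[\kappa_{\xi_n}]<\infty$. If $\lambda=\lambda'$, then for all $z\in V$,
\[
\bP(d_z=1)\le\frac{C_z}\lambda\int\Phi\dif\theta .
\]
In particular, if $\lambda=\lambda'$ and $\Phi\le0$ almost everywhere, then $\eta\le\eta'$ almost surely.
\end{lemma}

\begin{proof}
By stationarity and \eqref{eq:disc},
\[
\sum_{y\in\cC(x)}p_y\bE[\phi_y]=\bE[\phi_x]+\sum_{y\in\cC(x)}p_y\bE[\kappa_y].
\]
Hence $(\bE[\phi_{\xi_n}])_{n\ge0}$ is a bounded submartingale under $\theta$. It converges, and
\[
\int\Phi\dif\theta=\bE[\phi_o]+\int\sum_{n\ge1}\bE[\kappa_{\xi_n}]\dif\theta .
\]
If $\lambda=\lambda'$, then $\bE[\phi_o]=\lambda\bP(d_o=1)$, and we conclude with Lemma \ref{lem:sweep}.
\end{proof}

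\subsection{The influence of the initial condition}
The flux at infinity is bounded by the initial density of discrepancies.

\begin{lemma}\label{lem:init}
Suppose that at time $0$, each site $z$ has state $+$ with probability at most $g(z)\in[0,1]$, and that $g(\xi_n)\to g_\infty(\xi)$ for almost every $\xi$. Then every Abel limit of the coupled process satisfies $\Phi\le g_\infty$ almost everywhere.
\end{lemma}

\begin{proof}
Fix $x\ne o$ and $s>0$. Set $w_{\bar x}=1$, and $w_z=\prod_{x\le v\le z}r_v/(r_v+s)$ for $z\in\bT_x$. Then $r_z(w_{\bar z}-w_z)=sw_z$, and therefore
\begin{equation}\label{eq:weights}
s\sum_{z\in\bT_x}w_zg(z)=\int_{\partial\bT_x}\sum_{n\ge|x|}(w_{\xi_{n-1}}-w_{\xi_n})\,g(\xi_n)\dif\theta .
\end{equation}
The weights $w_{\xi_{n-1}}-w_{\xi_n}$ are nonnegative and sum to one, and each of them tends to $0$ as $s\to0$. So the right-hand side converges to $\int_{\partial\bT_x}g_\infty\dif\theta$. Replacing $g$ by $1$ in \eqref{eq:weights} shows that $\sum_zw_z<\infty$. Thus $W:=\sum_{z\in\bT_x}w_zd_z$ is in the domain of $\tilde\cL$. By \eqref{eq:disc} and $\phi_z\le d_z$,
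\[
\tilde\cL W\le-r_x\phi_x+\sum_{z\in\bT_x}r_z(w_{\bar z}-w_z)\phi_z\le-r_x\phi_x+sW .
\]
Applying the averaging operator $\tilde\Pi_s$ of the coupled process gives $r_x\tilde\Pi_s\phi_x\le sW$. We integrate over the initial law and use \eqref{eq:weights}. For every Abel limit, this yields
\begin{equation}\label{eq:fluxbound}
r_x\bE[\phi_x]\le\int_{\partial\bT_x}g_\infty\dif\theta .
\end{equation}
Divide by $r_x$, take $x=\xi_n$ and apply the martingale convergence theorem.
\end{proof}

\section{Local equilibrium along rays}\label{sec:local}

\subsection{An entropy bound}
Let $\mu$ be stationary. By \eqref{eq:cons}, the sequence $(\mu(a_{\xi_n}))_{n\geq 0}$ is a bounded martingale under $\theta$. We call its limit $j(\xi)$ the \textbf{boundary current} of $\mu$. It satisfies
\begin{equation}\label{eq:j}
r_x\mu(a_x)=\int_{\partial\bT_x}j\dif\theta\qquad\text{for all }x\in V .
\end{equation}
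For $y\ne o$, let $\mu^y$ be the image of $\mu$ under $\eta\mapsto\eta^y$, and let
\[
h_y:=\int\big(\sqrt{\mathrm d\mu}-\sqrt{\mathrm d\mu^y}\big)^2\in[0,2]
\]
be the squared Hellinger distance between the two measures.

\begin{lemma}\label{lem:entropy}
Every stationary measure satisfies $\sum_{y\ne o}r_yh_y\le2(\lambda+2)$.
\end{lemma}

\begin{proof}
Let $P$ be the marginal of $\mu$ on the generations $0,\dots,n$. Let $Q(\sigma,\sigma')$ be the mean number of transitions per unit time from $\sigma$ to $\sigma'$ in this region. By stationarity, $\sum_{\sigma'}Q(\sigma,\sigma')=\sum_{\sigma'}Q(\sigma',\sigma)$. In particular, $Q(\sigma,\sigma')>0$ implies $P(\sigma)P(\sigma')>0$, and
\begin{equation}\label{eq:entropy}
\sum_{\sigma,\sigma'}Q(\sigma,\sigma')\log\frac{P(\sigma)}{P(\sigma')}=0 .
\end{equation}
For an exit from $x\in\cZ_n$, we have $Q(\sigma,\sigma')\le r_xP(\sigma)$, so the corresponding term is at least $-r_xP(\sigma')$. All exits together contribute at least $-1$. In the same way, the entries at the root contribute at least $-\lambda$.

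For an edge $y$ with $|y|\le n$, we use $v\log(v/w)\ge(\sqrt v-\sqrt w)^2+v-w$. Its contribution is at least
\[
\tfrac12r_yh_y^{(n)}+r_y\,\mu\big(\eta(\bar y)-\eta(y)\big),
\]
where $h^{(n)}_y$ is defined like $h_y$ with $P$ in place of $\mu$. By the flow rule, the last terms sum to $\mu(\eta(o))-\sum_{x\in\cZ_n}r_x\mu(\eta(x))\ge-1$. Hence \eqref{eq:entropy} gives $\sum_{1\le|y|\le n}r_yh_y^{(n)}\le2(\lambda+2)$. Finally, $h_y^{(n)}\to h_y$ by martingale convergence.
\end{proof}

\begin{corollary}\label{cor:exch}
Let $\mu$ be stationary. For almost every $\xi$, every limit point of $(\mu^{\xi,n})_{n \geq 0}$ is of the form $\int\nu_u\,m(\mathrm du)$, where $m$ is a probability measure on $[0,1]$ with $\int f\dif m=j(\xi)$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:entropy}, $\sum_nh_{\xi_n}<\infty$ almost everywhere. So every limit point is invariant under exchanges of neighbouring coordinates, and de Finetti's theorem applies. The last identity follows from $\mu(a_{\xi_{n+1}})\to j(\xi)$.
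\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:empty}]
Let $j$ be the boundary current of $\pi_\lambda$, and suppose first that $\lambda\le\frac12$. As $\nu_\lambda$ is stationary, we have $\pi_\lambda\preceq\nu_\lambda$. The measures $m$ in Corollary \ref{cor:exch} therefore have $k^{\text{th}}$ moment at most $\lambda^k$. They are supported on $[0,\lambda]$, which gives $j\le f(\lambda)$. Take a stationary coupling with $\eta\sim\nu_\lambda$, $\eta'\sim\pi_\lambda$ and $\eta\ge\eta'$. By \eqref{eq:ordered}, $\Phi=j-f(\lambda)\le0$. Lemma \ref{lem:comp} shows that $\eta=\eta'$.

Now let $\lambda>\frac12$. When we start from the empty configuration, $J_o(t)$ is the total number of particles, so it increases with $\lambda$ under the canonical coupling. Moreover, $E[J_o(t)]/t\to\pi_\lambda(a_o)=\int j\dif\theta$. Comparing with $\lambda=\frac12$, we get $\int j\dif\theta\ge\frac14$. Since $f\le\frac14$ with equality only at $\frac12$, for almost every $\xi$ we must have $j(\xi)=\frac14$, and all measures $m$ in Corollary \ref{cor:exch} are equal to $\delta_{1/2}$. Together with \eqref{eq:j}, this finishes the proof.
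\end{proof}

\subsection{Geometric properties of typical rays}\label{sec:geom}

\begin{proof}[Proof of Example \ref{ex:GW}]
Let $\mathfrak m$ be the mean number of children, and $q<1$ the probability of exactly one child. Almost surely, $|\cZ_n|\le n^2\mathfrak m^n$ for large $n$. Since $\theta(r_{\xi_n}\le(2\mathfrak m)^{-n})\le|\cZ_n|(2\mathfrak m)^{-n}$, the second condition in (BR) follows from the Borel--Cantelli lemma.

Let $F(x)$ count the strict ancestors of $x$ with at least two children. Choose $v\in(0,1)$ such that $\gamma:=q+v(\mathfrak m-q)<1$. The mean of $\sum_{x\in\cZ_n}v^{F(x)}$ is $\gamma^n$. So the probability that $F(x)\le cn$ for some $x\in\cZ_n$ is at most $(v^{-c}\gamma)^n$, which is summable for small $c>0$. If $y$ has a sibling, then $p_y\le1/(1+\e)$. This gives the first condition.
\end{proof}

From now on and until the end of Section \ref{sec:proofs}, we assume (BR). We call an infinite set $N\subseteq\N$ \textbf{tame} for the ray $\xi$ if
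\[
\inf_{n\in N}r_{\xi_{n+k}}/r_{\xi_n}>0\qquad\text{for every }k\in\N .
\]
Let $\tau_x:=\sum_{v\le x}1/r_v$. This is the mean time which a single particle needs to pass the path to $x$.

\begin{lemma}\label{lem:tame}
For almost every $\xi$, the following holds.
\begin{enumerate}
\item For every $\e>0$, there is a tame set of lower density at least $1-\e$.
\item There are $K<\infty$ and a tame set $N$ of positive lower density such that $r_{\xi_n}\tau_{\xi_n}\le K$ for all $n\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (BR), there are constants $C_k=C_k(\xi)$ such that for all $M\in\N$,
\[
\sum_{n=1}^M\log(r_{\xi_n}/r_{\xi_{n+k}})\le k\log(1/r_{\xi_{M+k}})\le C_kM .
\]
Remove all $n$ such that, for some $k$, the summand exceeds $2^kC_k/\e$. This removes at most $\e M$ of the first $M$ integers, and proves (1).

Next, $v_n:=r_{\xi_n}\tau_{\xi_n}$ satisfies $v_0=1$ and $v_n=1+p_{\xi_n}v_{n-1}\ge1$. Hence
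\[
0\le\log v_M=\sum_{n=1}^M\log\Big(p_{\xi_n}+\frac1{v_{n-1}}\Big)\le\sum_{n=1}^M\frac1{v_{n-1}}-\sum_{n=1}^M(1-p_{\xi_n}).
\]
By (BR), the set $\{n\colon v_n\le K\}$ has positive lower density for large $K$. Intersect it with a set from (1) to obtain (2).
\end{proof}

\subsection{The law of the density at infinity}

\begin{proposition}\label{pro:young}
For every stationary measure $\mu$, there are probability measures $m_\xi$ on $[0,1]$ such that, for almost every $\xi$, we have $\mu^{\xi,n}\to\int\nu_u\,m_\xi(\mathrm du)$ along every tame set.

Moreover, consider a stationary coupling of $\mu$ and $\mu'$, possibly with different reservoir rates. For almost every $\xi$, there is a pair of random variables $U\sim m_\xi$ and $U'\sim m'_\xi$ such that
\begin{equation}\label{eq:Phi}
\Phi(\xi)=E\big[(f(U')-f(U))\,\ind\{U>U'\}\big].
\end{equation}
\end{proposition}

\begin{proof}
Fix a stationary coupling, a typical ray $\xi$ and a tame set $N$. For $n\in N$ and $k$ fixed, let $I=\{\xi_n,\dots,\xi_{n+k}\}$. If $I$ contains discrepancies of both signs, then it contains two opposite ones with only states $\bullet$ and $\circ$ between them. At most $k^2$ rings inside $I$ make these two adjacent. Indeed, first move the states $\bullet$ below the states $\circ$, and then move the upper discrepancy down and the lower one up.

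The clocks touching $I$ have total rate at most $(k+2)r_{\xi_n}$. As $N$ is tame, the probability that they produce exactly the required rings during a time $1/r_{\xi_n}$ is bounded from below, uniformly in $n\in N$. By stationarity and Lemma \ref{lem:comp},
\[
\bP(I\text{ contains both signs})\le C\sum_{l=1}^k\bE[\kappa_{\xi_{n+l}}]\longrightarrow0\qquad(n\to\infty,\ n\in N).
\]

Let $(\omega,\omega')$ be a limit in law of $(\eta(\xi_{n+k}),\eta'(\xi_{n+k}))_{k\ge0}$ along a subsequence of $N$. We have shown that almost surely $\omega\ge\omega'$ or $\omega\le\omega'$. By Corollary \ref{cor:exch}, each of the two sequences is exchangeable. Let $U$ and $U'$ be their densities. Then the pattern $10$ has frequency $f(U)$ in $\omega$ and $f(U')$ in $\omega'$. On each edge of the limit, $\phi$ has mean $\Phi(\xi)$. Averaging \eqref{eq:ordered} over the edges, we obtain \eqref{eq:Phi} for this pair $(U,U')$.

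It remains to show that the law $m$ of $U$ depends neither on $N$ nor on the subsequence. For each rational $c\in(0,1)$, fix a stationary coupling of $\mu$ with $\nu_c$, the latter with reservoir rate $c$. By the above, its flux at infinity at $\xi$ equals
\[
\int_{u>c}(f(c)-f(u))\,m(\mathrm du)=\int_c^1(2v-1)\,m((v,1])\dif v .
\]
These numbers do not depend on the subsequence, and they determine $m$.
\end{proof}

By Lemma \ref{lem:tame}(1), the convergence in Proposition \ref{pro:young} also holds along a set of density one. In particular, the $k^{\text{th}}$ moment of $m_\xi$ is the Ces\`aro limit of $\mu(\eta(\xi_{n+1})\cdots\eta(\xi_{n+k}))$. So $m_\xi$ is jointly measurable in $(\mu,\xi)$. By Fubini's theorem and dominated convergence, if $\mu$ is a mixture of stationary measures, then $m_\xi$ and $j(\xi)$ are the corresponding mixtures for almost every $\xi$.

\section{The rigidity theorem}\label{sec:rigid}

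The goal of this section is the following result.

\begin{theorem}[The rigidity theorem]\label{thm:rigid}
If $\mu$ is an extremal stationary measure, then $m_\xi$ is a Dirac measure for almost every $\xi$.
\end{theorem}

The proof has four parts. First, we bound time averages of gradients by the entropy production. We then use this bound to carry the ergodic theorem for the current from a fixed generation to sites far out on a ray. Next, we deduce that $f$ is constant on the support of $m_\xi$. This leaves at most two possible densities, and a last coupling argument shows that only one of them occurs.

Throughout, $\mu$ is extremal and $\|\cdot\|$ is the norm of $L^2(\mu)$. For a function $F$, we write $F^y(\eta):=F(\eta^y)$.

\subsection{A resolvent estimate}
For a finite nonempty set $B\subseteq V\setminus\{o\}$ and $s>0$, let
\[
r_B:=\sum_{y\in B}r_y,\qquad e(B):=\frac1{r_B}\Big(s+\sum_{y\in B}r_yh_y\Big).
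\]

\begin{lemma}\label{lem:res}
For $y\in B$, let $g_y$ be a cylinder function with $|g_y|\le1$ which does not depend on $\eta(\bar y)$ and $\eta(y)$. Then
\[
W:=\sum_{y\in B}\frac{r_y}{r_B}\,g_y\cdot(\eta(\bar y)-\eta(y))\qquad\text{satisfies}\qquad\|\Pi_sW\|^2\le16\,e(B).
\]
\end{lemma}

\begin{proof}
Set $F=\Pi_sW$, $D_y^2=\mu(a_y(F^y-F)^2)$ and $\mathcal D=\frac12\sum_{y\in B}r_yD_y^2$. We have $-\mu(F\cL F)\ge\mathcal D$. For cylinder functions, this inequality follows from $\mu(\cL F^2)=0$, and it extends to the domain of $\cL$. As $(s-\cL)F=sW$, we obtain
\begin{equation}\label{eq:energy}
\|F\|^2+\mathcal D/s\le\mu(WF).
\end{equation}
Since $\eta(\bar y)-\eta(y)=a_y(\eta)-a_y(\eta^y)$,
\[
\mu\big(g_y(\eta(\bar y)-\eta(y))F\big)=\mu\big(g_ya_y(F-F^y)\big)+\int g_ya_yF^y\dif(\mu-\mu^y).
\]
The first term is at most $D_y$. By the Cauchy--Schwarz inequality, the second is at most
\[
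\sqrt{h_y}\,\Big(2\int a_y(F^y)^2\dif(\mu+\mu^y)\Big)^{1/2}\le2\sqrt{h_y}\,(\|F\|+D_y).
\]
As $h_y\le2$, the sum of both terms is at most $4D_y+2\sqrt{h_y}\|F\|$. With $\bar h=r_B^{-1}\sum_{y\in B}r_yh_y$, averaging over $y$ gives
\[
\mu(WF)\le4\sqrt{2\mathcal D/r_B}+2\|F\|\sqrt{\bar h}\le\frac{\mathcal D}s+\frac{8s}{r_B}+\frac12\|F\|^2+2\bar h .
\]
Combine this with \eqref{eq:energy} to conclude.
\end{proof}

\subsection{Time averages of the current along a ray}
The next lemma shows that the current into $\xi_n$, averaged over a large multiple of the time $\tau_{\xi_n}$, hardly depends on the initial configuration.

\begin{lemma}\label{lem:mart}
Let $\delta\in(0,1)$ and $s_i=\delta2^{-i}$. With the convention $\max\emptyset=0$, set
\[
\Delta_i(\xi):=\max\big\{\|\Pi_{s_i}a_{\xi_n}-j(\xi)\|\colon 2^{i-1}<\tau_{\xi_n}\le2^i\big\}.
\]
Then $\limsup_{i\to\infty}\int\Delta_i\dif\theta\le17\sqrt\delta$.
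\end{lemma}

\begin{proof}
Write $s=s_i$ and $X_y=\Pi_sa_y$. For nonempty $B\subseteq\cC(x)$, let $X_B$, $a_B$ and $\eta_B$ be the averages of $X_y$, $a_y$ and $\eta(y)$ over $y\in B$ with weights $r_y/r_B$. By \eqref{eq:cons}, we have $r_x(X_x-X_{\cC(x)})=s(\Pi_s\eta(x)-\eta(x))$, and so
\begin{equation}\label{eq:drift}
\|X_x-X_{\cC(x)}\|\le s/r_x .
\end{equation}
For disjoint sets $B,B'\subseteq\cC(x)$,
\[
a_B-a_{B'}=\eta_{B'}(\eta(x)-\eta_B)-\eta_B(\eta(x)-\eta_{B'}).
\]
Lemma \ref{lem:res} applies to both terms and gives $\|X_B-X_{B'}\|^2\le32(e(B)+e(B'))$. Hence, for every partition $\mathcal P$ of $\cC(x)$,
\begin{equation}\label{eq:sibling}
\begin{split}
\sum_{B\in\mathcal P}r_B\|X_B-X_{\cC(x)}\|^2&=\frac1{2r_x}\sum_{B,B'\in\mathcal P}r_Br_{B'}\|X_B-X_{B'}\|^2\\
&\le32\Big(s|\mathcal P|+\sum_{y\in\cC(x)}r_yh_y\Big).
\end{split}
\end{equation}

Consider the finite subtree $\Lambda=\{x\colon\tau_x\le2^i\}$. Its size satisfies
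\[
|\Lambda|=\int\sum_{n\colon\xi_n\in\Lambda}\frac1{r_{\xi_n}}\dif\theta\le2^i=\frac\delta s .
\]
For $x\in\Lambda$, we partition $\cC(x)$ as follows. Each child in $\Lambda$ is a block, and the remaining children, if there are any, form one further block. In total there are at most $2|\Lambda|$ blocks. Let $B(y)$ be the block containing $y$.

Fix $k\in\N$, and let $i$ be so large that $\tau_x\le2^{i-1}$ on $\cZ_k$. Under $\theta$, the process
\[
M_n:=\sum_{l=k}^{n-1}\ind\{\xi_l\in\Lambda\}\big(X_{B(\xi_{l+1})}-X_{\cC(\xi_l)}\big),\qquad n\ge k,
\]
is a martingale with values in $L^2(\mu)$. Set $H_k=\sum_{|y|>k}r_yh_y$. By Doob's inequality and \eqref{eq:sibling},
\[
\int\sup_n\|M_n\|^2\dif\theta\le128\,(2\delta+H_k).
\]
If $n\ge k$ and $\xi_n\in\Lambda$, then \eqref{eq:drift} gives $\|X_{\xi_n}-X_{\xi_k}-M_n\|\le s\tau_{\xi_n}\le\delta$. Therefore
\[
\int\Delta_i\dif\theta\le\delta+\sqrt{128(2\delta+H_k)}+\int\|X_{\xi_k}-j(\xi)\|\dif\theta .
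\]
Since $\mu$ is extremal and $\cZ_k$ is finite, the last term tends to $\int|\mu(a_{\xi_k})-j(\xi)|\dif\theta$ as $i\to\infty$. Now let $k\to\infty$, and note that $H_k\to0$ by Lemma \ref{lem:entropy}.
\end{proof}

\subsection{The flux is deterministic}

\begin{proposition}\label{pro:flux}
For almost every $\xi$, the measure $m_\xi$ is supported on $\{u\colon f(u)=j(\xi)\}$.
\end{proposition}

\begin{proof}
Fix a typical ray $\xi$, write $j=j(\xi)$, and set $v(\xi)=\int(f(u)-j)^2\,m_\xi(\mathrm du)$. Take $K$ and $N$ from Lemma \ref{lem:tame}(2). For $n\in N$, define $i(n)$ by $2^{i(n)-1}<\tau_{\xi_n}\le2^{i(n)}$. Fix $\delta\in(0,1)$. We claim that
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty,\,n\in N}\Delta_{i(n)}(\xi)\ge v(\xi).
\end{equation}
To see this, let $s=s_{i(n)}$, so that $s\ge\delta r_{\xi_n}/(2K)$. For $L\in\N$, consider the function
\[
G(\eta):=f\Big(\frac1L\sum_{l=0}^{L-1}\eta(\xi_{n+l})\Big)-j ,
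\]
which is bounded by $1$ in absolute value. It changes only when an edge with exactly one endpoint in $\{\xi_n,\dots,\xi_{n+L-1}\}$ rings, and then by at most $1/L$. By the flow rule, these edges have total rate $2r_{\xi_n}$. Run the stationary process up to an independent exponential time $T$ of rate $s$. Then $E|G(\eta_T)-G(\eta_0)|\le2r_{\xi_n}/(sL)$, and hence
\[
\|\Pi_sa_{\xi_n}-j\|\ge E\big[G(\eta_0)(a_{\xi_n}(\eta_T)-j)\big]\ge\mu\big(G\,(a_{\xi_n}-j)\big)-\frac{4K}{\delta L}.
\]
Along $N$, the laws $\mu^{\xi,n}$ converge to $\int\nu_u\,m_\xi(\mathrm du)$. So do the laws $\mu^{\xi,n-1}$, because their limit points are exchangeable. Letting first $n\to\infty$ and then $L\to\infty$, the right-hand side tends to $v(\xi)$. This proves \eqref{eq:lower}.

For $n\in N$, we have $\tau_{\xi_n}-\tau_{\xi_{n-1}}=1/r_{\xi_n}>2^{i(n)-1}/K$. So at most $2K$ elements of $N$ share the same value of $i(n)$. Moreover, $\tau_{\xi_n}\le K/r_{\xi_n}$ and (BR) give $i(n)=O(n)$. Thus the set $\{i(n)\colon n\in N\}$ has a lower density $\gamma(\xi)>0$, which does not depend on $\delta$. By \eqref{eq:lower},
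\[
\gamma(\xi)v(\xi)\le\liminf_{M\to\infty}\frac1M\sum_{i=1}^M\Delta_i(\xi).
\]
By Fatou's lemma and Lemma \ref{lem:mart}, the integral of the right-hand side is at most $17\sqrt\delta$. Letting $\delta\to0$ along a sequence shows that $v=0$ almost everywhere.
\end{proof}

\subsection{Proof of the rigidity theorem}
The idea is to empty the part of the tree where the low density occurs with positive probability, and to show that the process returns to $\mu$.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $A=\{\xi\colon m_\xi([0,\frac12])>0\}$. By Proposition \ref{pro:flux}, it suffices to show that $m_\xi((\frac12,1])=0$ for almost every $\xi\in A$.

Set $g(z)=\theta(A\mid\partial\bT_z)$, so that $g(\xi_n)\to\ind_A(\xi)$ almost everywhere. Let $\eta_0\sim\mu$, and obtain $\eta'_0$ from $\eta_0$ by emptying each site $z$ independently with probability $g(z)$. Let $\zeta_0\sim\nu_{1/2}$. We couple the three processes canonically, with reservoir rates $\lambda$, $\lambda$ and $\frac12$, and take an Abel limit. It is the law of a triple $(\eta,\eta',\zeta)$ with $\eta\sim\mu$, $\zeta\sim\nu_{1/2}$ and $\eta\ge\eta'$. Let $j'$ be the boundary current of the law of $\eta'$.

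By \eqref{eq:ordered}, the pair $(\eta,\eta')$ has flux at infinity $j'-j$. Lemma \ref{lem:init} gives $j'\le j$ almost everywhere off $A$. To obtain the same on $A$, decompose the law of $(\eta,\eta')$ into extremal stationary couplings. Almost every component is ordered and has first marginal $\mu$. Its second marginal $\mu''$ is therefore extremal with $\mu''\preceq\mu$, and so $m''_\xi\preceq m_\xi$ almost everywhere. For almost every $\xi\in A$, the measure $m_\xi$ has an atom at the point $u_-\le\frac12$ with $f(u_-)=j(\xi)$. Hence $m''_\xi([0,u_-])>0$. Proposition \ref{pro:flux}, applied to $\mu''$, yields $j''(\xi)\le f(u_-)=j(\xi)$. Averaging over the components, we get $j'\le j$ almost everywhere on $A$.

Lemma \ref{lem:comp} now shows that $\eta=\eta'$, so $\eta'\sim\mu$. Finally, consider the pair $(\eta',\zeta)$. At time $0$, a site $z$ has state $+$ with probability at most $1-g(z)$. By Lemma \ref{lem:init} and \eqref{eq:Phi},
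\[
\int_{u>1/2}\big(\tfrac14-f(u)\big)\,m_\xi(\mathrm du)\le0\qquad\text{for almost every }\xi\in A .
\]
The integrand is strictly positive, which finishes the proof.
\end{proof}

\section{Proof of the classification and convergence theorems}\label{sec:proofs}

By Theorem \ref{thm:rigid}, every extremal stationary measure has a boundary density $u$, and $j=f(u)$. Let $\mu$ and $\mu'$ be extremal, with the same reservoir rate and with boundary densities $u$ and $u'$. Lemma \ref{lem:comp} and \eqref{eq:Phi} show that
\begin{equation}\label{eq:order}
f(u)\ge f(u')\ \text{ almost everywhere on }\{u>u'\}\qquad\Longrightarrow\qquad\mu\preceq\mu' .
\end{equation}

\subsection{The boundary value problem}

\begin{proposition}\label{pro:bvp}
Let $\alpha$ and $b$ be as in Theorem \ref{thm:conv}. Let $\mu$ be an Abel limit of $\nu_\alpha$, or a limit point of $(\pi_{n,\alpha})_{n\in\N}$. Then $\mu$ is an extremal stationary measure, and its boundary density satisfies \eqref{eq:BC}.
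\end{proposition}

\begin{proof}
In both cases, $\mu(\cL g)=0$ for all cylinder functions $g$, so $\mu$ is stationary. We claim that for almost every $\xi$ and all $c\in[0,1]$,
\begin{align}
\int_{u>c}(f(c)-f(u))\,m_\xi(\mathrm du)&\le(\alpha_\infty(\xi)-c)^+,\label{eq:K1}\\
\int_{u<c}(f(u)-f(c))\,m_\xi(\mathrm du)&\le(c-\alpha_\infty(\xi))^+.\label{eq:K2}
\end{align}
By continuity, it suffices to consider a fixed rational $c\in(0,1)$.

For an Abel limit, couple $\nu_\alpha$ and $\nu_c$ by using one uniform random variable per site, and give the second process the reservoir rate $c$. Then $z$ has state $+$ with probability $(\alpha(z)-c)^+$. Passing to a further subsequence, we obtain \eqref{eq:K1} from Lemma \ref{lem:init} and \eqref{eq:Phi}.

For the finite trees, couple with the chain which has reservoir rate $c$ and exit rates $r_z(1-c)$, using nested exit clocks. This chain has stationary law $\nu_c$. An exit creates a state $+$ at $z\in\cZ_n$ at rate at most $r_z(\alpha(z)-c)^+$. Summing the analogue of \eqref{eq:disc} over the descendants of $x$, we see that in stationarity
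\[
r_x\bE[\phi_x]\le\sum_{z\in\cZ_n\cap\bT_x}r_z(\alpha(z)-c)^+ .
\]
As $n\to\infty$ along a subsequence, we obtain a stationary coupling of $\mu$ and $\nu_c$ which satisfies \eqref{eq:fluxbound} with $g_\infty=(\alpha_\infty-c)^+$. This again gives \eqref{eq:K1}. In both cases, \eqref{eq:K2} follows by exchanging the two processes.

Taking $c=b(\xi)$ in \eqref{eq:K1} shows that $m_\xi$ is supported on $[0,b(\xi)]$. Moreover,
\begin{equation}\label{eq:K3}
\int_{u<c}(f(u)-f(c))\,m_\xi(\mathrm du)\le0\qquad\text{for all }c\le b(\xi).
\end{equation}
For $c\le\alpha_\infty(\xi)$ this is \eqref{eq:K2}, and for $c\le\frac12$ the integrand is negative.

Now write $\mu$ as a mixture of extremal measures $\mu'$. Almost every component has boundary density $u'\le b$. Take a stationary coupling with first marginal $\mu'$ and second marginal $\mu$. By \eqref{eq:Phi}, its flux at infinity is the left-hand side of \eqref{eq:K3} with $c=u'(\xi)$. So Lemma \ref{lem:comp} gives $\mu'\preceq\mu$. As $\mu$ is the average of its components, almost all of them agree with $\mu$ on the functions $\prod_{x\in I}\eta(x)$ with $I$ finite. Hence $\mu$ is extremal.

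Its boundary density satisfies $u\le b$. Where $u<b$, inequality \eqref{eq:K3} with $c=b$ gives $f(u)\le f(b)$, and thus $u\le1-b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The formula for the mean currents is \eqref{eq:j} with $j=f(u)$. If two extremal measures have the same mean currents, then $f(u)=f(u')$ almost everywhere, and \eqref{eq:order} applies in both directions. This proves (1).

For the existence in (2), apply Proposition \ref{pro:bvp} with $\alpha(x)=r_x^{-1}\int_{\partial\bT_x}b\dif\theta$. For uniqueness, suppose that $u$ and $u'$ both satisfy \eqref{eq:BC}. Where $u>u'$, we have $u'<u\le b$, and therefore $u'\le1-b$. Thus $u'<u\le1-u'$, which gives $f(u)\ge f(u')$. By \eqref{eq:order}, $\mu\preceq\mu'$, and the reverse follows by symmetry.

For (3), note that any boundary density $u$ satisfies \eqref{eq:BC} with $b=\max(u,\frac12)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:phase}]
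Let $\rho=\min(\lambda,\frac12)$. By the canonical coupling and Theorem \ref{thm:empty}, every stationary measure dominates $\pi_\rho=\nu_\rho$. Hence $u\ge\rho$, and the statements on boundary densities follow from \eqref{eq:BC}. For $\lambda<\frac12$, the measure $\nu_\lambda$ is the smallest stationary measure, so it is extremal. Its boundary density satisfies \eqref{eq:BC} if and only if $b\le1-\lambda$ almost everywhere.
\end{proof}

\subsection{Convergence}
We now know that $\nu_\alpha\Pi_s\to\mu_b$ as $s\to0$, and that $\pi_{n,\alpha}\to\mu_b$. It remains to remove the time average. We begin with profiles of bounded variation.

\begin{lemma}\label{lem:BV}
Suppose that $\sum_{y\ne o}r_y|\alpha(y)-\alpha(\bar y)|<\infty$. Then for every cylinder function $g$, the map $t\mapsto\nu_\alpha(S_tg)$ has bounded variation on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $\nabla_xF(\eta)$ be the value of $F$ with $\eta(x)$ set to $1$, minus its value with $\eta(x)$ set to $0$. Couple two processes which differ only at $x$ initially. The single discrepancy disappears at rate $\lambda$ while it is at the root, so its expected time there is at most $1/\lambda$. By Lemma \ref{lem:sweep},
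\begin{equation}\label{eq:green}
\sup_{x,\eta}\int_0^\infty|\nabla_xS_tg(\eta)|\dif t<\infty .
\end{equation}
For a cylinder function $F$ and $y\ne o$, expanding in $\eta(\bar y)$ and $\eta(y)$ gives
\[
\nu_\alpha\big(a_y(F^y-F)\big)=\nu_\alpha(a_y)\,\nu_\alpha\big(\nabla_yF-\nabla_{\bar y}F+(\alpha(y)-\alpha(\bar y))\nabla_{\bar y}\nabla_yF\big).
\]
Summing over the edges and the reservoir, we get
\begin{equation}\label{eq:prod}
\nu_\alpha(\cL F)=\sum_{x\in V}\beta_x\,\nu_\alpha(\nabla_xF)+\sum_{y\ne o}r_y\nu_\alpha(a_y)(\alpha(y)-\alpha(\bar y))\,\nu_\alpha(\nabla_{\bar y}\nabla_yF),
\end{equation}
where $\beta_x=\sum_{y\in\cC(x)}r_y\nu_\alpha(a_x-a_y)$. For $x\ne o$ and $y\in\cC(x)$, we have
\[
|\nu_\alpha(a_x-a_y)|\le|\alpha(\bar x)-\alpha(x)|+|\alpha(x)-\alpha(y)| .
\]
So the coefficients in \eqref{eq:prod} are absolutely summable, and the identity extends to the domain of $\cL$. Taking $F=S_tg$, we see from \eqref{eq:green} that $\int_0^\infty|\nu_\alpha(\cL S_tg)|\dif t<\infty$.
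\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Given $\e>0$, choose $k$ such that
\[
\theta\Big(\sup_{n\ge k}|\alpha(\xi_n)-\alpha(\xi_k)|>\e\Big)\le\e .
\]
Suppose that $z\in\bT_x$ for some $x\in\cZ_k$, and that $|\alpha(v)-\alpha(x)|\le\e$ for all $x\le v\le z$. In this case, set $\alpha^+(z)=\min(\alpha(x)+\e,1)$ and $\alpha^-(z)=\max(\alpha(x)-\e,0)$. At all other sites, set $\alpha^+=1$ and $\alpha^-=0$. Then $\alpha^-\le\alpha\le\alpha^+$ and $\int(\alpha^+_\infty-\alpha^-_\infty)\dif\theta\le3\e$.

The profiles $\alpha^\pm$ change their value at most twice along each ray, so Lemma \ref{lem:BV} applies to them. Hence $\nu_{\alpha^\pm}S_t$ converges, and the limit is the Abel limit $\mu_{b^\pm}$ with $b^\pm=\max(\alpha_\infty^\pm,\frac12)$. Let $g$ be an increasing cylinder function. By monotonicity, $\mu_b(g)$ and all limit points of $\nu_\alpha(S_tg)$ lie between $\mu_{b^-}(g)$ and $\mu_{b^+}(g)$. Applying Lemmas \ref{lem:init} and \ref{lem:comp} to an ordered coupling of $\nu_{\alpha^+}$ and $\nu_{\alpha^-}$, we get $\mu_{b^+}(g)-\mu_{b^-}(g)\le C\e$, where $C$ does not depend on $\e$. Let $\e\to0$ to conclude.
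\end{proof}

\section{Current fluctuations on regular trees}\label{sec:fluct}

In this section, we consider Example \ref{ex:reg} with $\lambda=\frac12$ and write $\nu=\nu_{1/2}$. Constants depend only on $D$, and $\asymp$ denotes equality up to constant factors. For $s\in(0,\frac12]$, a function $\chi$ on $V$ and a function $\psi$ on unordered pairs of distinct sites, set
\begin{align*}
\cE_1(\chi)&:=s\sum_x\chi(x)^2+\frac12\sum_{y\ne o}r_y(\chi(\bar y)-\chi(y))^2,\\
\cE_2(\psi)&:=\frac12\sum_{y\ne o}\ \sum_{z\notin\{\bar y,y\}}r_y(\psi(\bar y,z)-\psi(y,z))^2 .
\end{align*}
The next lemma expresses that one symmetric walk on this network is recurrent, while two such walks separate quickly.

\begin{lemma}\label{lem:network}
We have $\inf\{\cE_1(\chi)\colon\chi(o)=1\}\asymp1/\log(1/s)$, and a finitely supported $\chi$ attains this order. Moreover, $\sum_{y\ne o}r_y\psi(\bar y,y)^2\le C\cE_2(\psi)$ for all square summable $\psi$.
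\end{lemma}

\begin{proof}
Let $n=\lceil\log_D(1/s)\rceil$. For the upper bound, take $\chi(x)=(1-2|x|/n)^+$. For the lower bound, let $\chi_n$ be the average of $\chi$ over $\cZ_n$. The Cauchy--Schwarz inequality gives
\[
\cE_1(\chi)\ge\chi_n^2+\frac{(1-\chi_n)^2}{2n}\ge\frac1{2n+1}.
\]

For the second statement, fix $y$ and start from the pair $\{\bar y,y\}$. In step $0$, move the point $\bar y$ to a fixed sibling of $y$. In the steps $l=1,2,\dots$, move the two points alternately to a uniformly chosen child. The mean of $\psi$ at the current pair tends to $0$, since $\psi$ is square summable. Step $l$ is uniform among $D^l$ moves, each along an edge of rate $r_yD^{-\lceil l/2\rceil}$. Let $\cE_{y,l}$ be the contribution of these moves to $2\cE_2(\psi)$. Then
\[
r_y\psi(\bar y,y)^2\le\Big(\sum_{l\ge0}\big(D^{-\lfloor l/2\rfloor}\cE_{y,l}\big)^{1/2}\Big)^2\le4\sum_{l\ge0}\cE_{y,l}.
\]
All pairs visited have last common ancestor $\bar y$. So each move occurs for at most $D$ choices of $(y,l)$, and we conclude by summing over $y$.
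\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
We first express the variance by a second class particle; see \cite{BS} for identities of this type. Set $\omega_x=2\eta(x)-1$. Couple two processes which initially differ only at the root, and which have law $\nu$ elsewhere. Let $T$ be the time at which the discrepancy disappears. It is at the root at time $w$ with probability $\nu(\omega_oS_w\omega_o)$, and there it disappears at rate $\frac12$. As $J_o$ has intensity $a_o=\frac14(1-\omega_o)$, the Markov property gives
\begin{align*}
E[J_o(t)(J_o(t)-1)]&=2\int_0^t\!\!\int_0^v\nu\big(a_o(\eta)\,S_wa_o(\eta^o)\big)\dif w\dif v\\
&=\frac18\int_0^t\!\!\int_0^v\big(1-\nu(\omega_oS_w\omega_o)\big)\dif w\dif v .
\end{align*}
Together with $E[J_o(t)]=t/4$, this yields
\[
\operatorname{Var}J_o(t)=\frac14\int_0^tP(T>v)\dif v=\frac14E[\min(T,t)]\asymp t\,\big(1-E[\mathrm e^{-T/t}]\big).
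\]
So it suffices to show that $\gamma:=1-E[\mathrm e^{-sT}]\asymp1/\log(1/s)$.

Let $F=(s-\cL)^{-1}\omega_o$, and set $\varphi(x)=\nu(F\omega_x)$ and $\psi(x,z)=\nu(F\omega_x\omega_z)$. Then $\varphi(o)=2(1-\gamma)$. Multiplying $(s-\cL)F=\omega_o$ by $F$ and integrating, we get
\begin{align*}
\varphi(o)&\ge s\nu(F^2)+\frac18\nu\big((F^o-F)^2\big)+\frac14\sum_{y\ne o}r_y\nu\big((F^y-F)^2\big)\\
&\ge\frac12\varphi(o)^2+\cE_1(\varphi)+\cE_2(\psi).
\end{align*}
In the second step, we expanded $F$ in the orthonormal basis of products of the $\omega_x$, and kept terms of degree one and two. Hence
\begin{equation}\label{eq:E12}
\cE_1(\varphi)+\cE_2(\psi)\le2\gamma(1-\gamma).
\end{equation}
By Lemma \ref{lem:network}, the left-hand side is at least $c(1-\gamma)^2/\log(1/s)$. As $\gamma<1$, this gives the lower bound on $\gamma$.

For the upper bound, let $\chi$ be finitely supported with $\chi(o)=1$, and set $g=\sum_x\chi(x)\omega_x$. The adjoint $\cL^*$ in $L^2(\nu)$ moves particles from $y$ to $\bar y$ at rate $r_y$, and removes them from the root at rate $\frac12$. By the flow rule,
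\[
-\cL^*g=\frac12\omega_o+\frac12\sum_{y\ne o}r_y(\chi(\bar y)-\chi(y))\big(\omega_{\bar y}-\omega_y+\omega_{\bar y}\omega_y\big).
\]
Since $\nu(F\,(s-\cL^*)g)=\nu(\omega_og)=1$, we obtain
\[
\gamma=s\sum_x\chi(x)\varphi(x)+\frac12\sum_{y\ne o}r_y(\chi(\bar y)-\chi(y))\big(\varphi(\bar y)-\varphi(y)+\psi(\bar y,y)\big).
\]
By the Cauchy--Schwarz inequality, Lemma \ref{lem:network} and \eqref{eq:E12}, the right-hand side is at most $C(\cE_1(\chi)\gamma)^{1/2}$. Thus $\gamma\le C^2\cE_1(\chi)$, and we choose $\chi$ as in Lemma \ref{lem:network}.
\end{proof}

\section{Open problems}

Our estimates are averages with respect to $\theta$, and they give no information on a null set of rays. The following part of the conjecture in \cite{GGS} therefore remains open.

\begin{question}
Let $\lambda>\frac12$, and consider a flow which is not spherically symmetric. Does $\pi_\lambda(\eta(x)=1)$ converge to $\frac12$ uniformly over $x\in\cZ_n$ as $n\to\infty$?
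\end{question}

For arbitrary bounded rates, the mean currents of a stationary measure still form a flow. However, Lemma \ref{lem:entropy} and the comparison with Bernoulli measures use the flow rule.

\begin{question}
Is an extremal stationary measure determined by its mean currents for all bounded positive rates? Does $\pi_\lambda$ carry a positive current whenever the rates dominate a nonzero flow?
\end{question}

The last question concerns the critical point.

\begin{question}
In Theorem \ref{thm:var}, does $(J_o(t)-t/4)/\sqrt{t/\log t}$ converge to a Gaussian law?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABBS} G.~Amir, C.~Bahadoran, O.~Busani and E.~Saada. Invariant measures for multilane exclusion process. arXiv:2105.12974.

\bibitem{Bah} C.~Bahadoran. Hydrodynamics and hydrostatics for a class of asymmetric particle systems with open boundaries. \emph{Comm. Math. Phys.}, 310:1--24, 2012.

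\bibitem{BS} M.~Bal\'azs and T.~Sepp\"al\"ainen. Exact connections between current fluctuations and the second class particle in a class of deposition models. \emph{J. Stat. Phys.}, 127:431--455, 2007.

\bibitem{BLN} C.~Bardos, A.~Y. le~Roux and J.-C. N\'ed\'elec. First order quasilinear equations with boundary conditions. \emph{Comm. Partial Differential Equations}, 4:1017--1034, 1979.

\bibitem{BFO} D.~Betea, P.~L. Ferrari and A.~Occelli. Stationary half-space last passage percolation. \emph{Comm. Math. Phys.}, 377:421--467, 2020.

\bibitem{BL} M.~Bramson and T.~M. Liggett. Exclusion processes in higher dimensions: stationary measures and convergence. \emph{Ann. Probab.}, 33:2255--2313, 2005.

\bibitem{BLM} M.~Bramson, T.~M. Liggett and T.~Mountford. Characterization of stationary measures for one-dimensional exclusion processes. \emph{Ann. Probab.}, 30:1539--1575, 2002.

\bibitem{DSY} S.~Das, E.~Sorensen and Z.~Yang. Invariant measures for half-space geometric LPP: classification and the one force--one solution principle. arXiv:2605.22787.

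\bibitem{DEHP} B.~Derrida, M.~R. Evans, V.~Hakim and V.~Pasquier. Exact solution of a 1D asymmetric exclusion model using a matrix formulation. \emph{J. Phys. A}, 26:1493--1517, 1993.

\bibitem{ELS} G.~Eyink, J.~L. Lebowitz and H.~Spohn. Hydrodynamics of stationary non-equilibrium states for some stochastic lattice gas models. \emph{Comm. Math. Phys.}, 132:253--283, 1990.

\bibitem{GGS} N.~Gantert, N.~Georgiou and D.~Schmid. The TASEP on Galton--Watson trees. \emph{Electron. J. Probab.}, 26:Paper No.~159, 1--38, 2021.

\bibitem{KV} C.~Kipnis and S.~R.~S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.}, 104:1--19, 1986.

\bibitem{LQSY} C.~Landim, J.~Quastel, M.~Salmhofer and H.-T. Yau. Superdiffusivity of asymmetric exclusion process in dimensions one and two. \emph{Comm. Math. Phys.}, 244:455--481, 2004.

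\bibitem{L75} T.~M. Liggett. Ergodic theorems for the asymmetric simple exclusion process. \emph{Trans. Amer. Math. Soc.}, 213:237--261, 1975.

\bibitem{L76} T.~M. Liggett. Coupling the simple exclusion process. \emph{Ann. Probab.}, 4:339--356, 1976.

\bibitem{L85} T.~M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{L99} T.~M. Liggett. \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, 1999.

\bibitem{MWE} P.~Mottishaw, B.~Waclaw and M.~R. Evans. An exclusion process on a tree with constant aggregate hopping rate. \emph{J. Phys. A}, 46:405003, 2013.

\bibitem{Rez} F.~Rezakhanlou. Hydrodynamic limit for attractive particle systems on $\mathbb Z^d$. \emph{Comm. Math. Phys.}, 140:417--448, 1991.

\end{thebibliography}
\end{document}
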